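\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\stS}{\mathbb{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\numberwithin{equation}{section}

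\begin{document}

\title{Sharp Weyl Laws for Pseudodifferential Operators on Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative tori, pseudodifferential operators, Weyl laws, sum rules}
\subjclass[2020]{58B34, 58J40, 35P20}

\begin{abstract}
We prove Weyl laws with remainder for Connes' pseudodifferential operators on all noncommutative $n$-tori, $n\geq 2$. For a selfadjoint elliptic operator of order $m>0$, which may be matrix-valued and need not be semi-bounded, the remainder is $\bigO(\lambda^{(n-1)/m})$. For an arbitrary selfadjoint operator of order $-m<0$ with $m\neq n-1$, it is $\bigO(\lambda^{-(n-1)/m}+\lambda^{-n/(m+1)})$. Both bounds are optimal. When $m=n-1$ the second bound holds up to a logarithm, which we remove for elliptic operators and, more generally, under a gap condition on the principal symbol. The proofs rest on a trace inequality for commutators and make no use of the wave group.
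\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distribution of eigenvalues of the pseudodifferential operators (\psidos) on noncommutative tori introduced by Connes~\cite{Co}. This calculus was developed in detail by Ha--Lee--Ponge~\cite{HLP}. They showed in particular that selfadjoint elliptic \psidos\ of positive order have discrete spectrum, and that the singular values of a \psido\ of order $-m<0$ satisfy $\mu_j(P)=\bigO(j^{-m/n})$. We replace both statements by asymptotic formulas whose error terms are best possible, up to a logarithm for one exceptional order.

Let $\cA_\theta$ be the smooth noncommutative torus of dimension $n\geq 2$, with its trace $\tau$. No assumption is made on the matrix $\theta$. We consider classical \psidos\ with symbols in $M_d(\cA_\theta)$, $d\geq 1$. Let $P$ be selfadjoint of real order $q\neq 0$, and elliptic if $q>0$. We write $N^\pm(P;\lambda)$ for the number of eigenvalues of $\pm P$ in $(0,\lambda)$ if $q>0$, and in $(\lambda,\infty)$ if $q<0$. In terms of the principal symbol $\rho_q(\xi)$, the Weyl coefficients are
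\begin{equation}\label{eq:c}
 c^\pm(P)=\frac1n\int_{S^{n-1}}\tau\left[\rho_q(\omega)_\pm^{-n/q}\right]d\omega ,
\end{equation}
where $t_\pm^{s}$ means $|t|^s$ if $\pm t>0$, and $0$ otherwise.

The leading term of $N^\pm(P;\lambda)$ has received much attention. It was found by Fathizadeh--Khalkhali~\cite{FK} for conformally deformed Laplacians on 2-tori, and by Ha--Ponge~\cite{HP} for Laplace--Beltrami operators. For negative orders, McDonald--Ponge~\cite{MP} conjectured the analogue of the Weyl law of Birman--Solomyak~\cite{BS}. Laws of this type were proved by McDonald--Sukochev--Zanin~\cite{MSZ}, Sukochev--Xiong--Zanin~\cite{SXZ} and Ponge~\cite{Po}, and by McDonald--Xiong--Zhang~\cite{MXZ} for operator-valued \psidos\ on $\R^n$. Several of these results allow non-smooth data, but they identify a limit and give no rate of convergence.

On closed manifolds the sharp remainder for elliptic operators is due to Levitan, Avakumovi\'c and H\"ormander (see~\cite{Ho}), and to Ivrii for general systems (see~\cite{Iv}). Commutative remainder estimates for negative orders can be found in~\cite{An,DR} and~\cite[\S11.8]{Iv}. We know of no counterpart of these results for general $\theta$. One difficulty is that the principal symbol takes values in a $C^*$-algebra and may have continuous spectrum. There are then no eigenvalue branches from which to build a Hamiltonian flow.

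Our first main result is the analogue of H\"ormander's theorem. For every selfadjoint elliptic \psido\ of real order $q\neq 0$, we have
\begin{equation}\label{eq:intro-ell}
 N^\pm(P;\lambda)=c^\pm(P)\lambda^{\frac nq}+\bigO\big(\lambda^{\frac{n-1}q}\big)\qquad\text{as $\lambda^{1/q}\to\infty$}
\end{equation}
(Theorem~\ref{thm:elliptic}). This applies to all Laplace--Beltrami operators (Corollary~\ref{cor:LB}).

Our second main result does not require ellipticity. For every selfadjoint \psido\ of order $-m<0$, as $\lambda\to0^+$ we have
\begin{equation}\label{eq:intro-neg}
 N^\pm(P;\lambda)=c^\pm(P)\lambda^{-\frac nm}+\bigO\big(R_m(\lambda)\big),\qquad
 R_m(\lambda):=\begin{cases}
 \lambda^{-\frac{n-1}m}& \text{if $m<n-1$},\\
 \lambda^{-1}|\log\lambda|& \text{if $m=n-1$},\\
 \lambda^{-\frac n{m+1}}& \text{if $m>n-1$}
 \end{cases}
\end{equation}
(Theorem~\ref{thm:negative}). It follows that the singular values of any \psido\ of order $-m$ with non-zero principal symbol satisfy
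\begin{equation*}
 \mu_j(P)=\left(\frac1{nj}\int_{S^{n-1}}\tau\left[|\rho_{-m}(\omega)|^{\frac nm}\right]d\omega\right)^{\frac mn}\Big(1+\bigO\big(j^{-1/\max(n,m+1)}\big)\Big),
\end{equation*}
with an extra factor $\log j$ in the error when $m=n-1$ (Corollary~\ref{cor:singular}).

For every $\theta$, the remainder in~\eqref{eq:intro-ell} is optimal, and so is that in~\eqref{eq:intro-neg} when $m\neq n-1$ (Proposition~\ref{prop:optimal}). In dimension 2 the bound~\eqref{eq:intro-ell} is already attained by conformally deformed Laplacians (Proposition~\ref{prop:conformal}). When $m=n-1$ the remainder can be as large as $\lambda^{-1}$. We reach this bound when the principal symbol has a spectral gap around $0$ (Theorem~\ref{thm:gap}). We have not been able to decide whether the logarithm is needed without that assumption.

The proofs start from operators $X$ and $Y$ with $[Y,X]=1$, which are built out of right multiplications and Fourier multipliers. Write $\{\cdot,\cdot\}$ for the anticommutator. The trace of
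\begin{equation*}
 F(P)[Y,X]+\tfrac12F'(P)\{Y,[P,X]\}
\end{equation*}
is a weighted sum of errors of the trapezoid rule for $F'$ between pairs of eigenvalues. We show that it is controlled by double commutators as soon as $F'$ has bounded variation (Proposition~\ref{prop:trace}). After summation over the coordinate directions, Euler's relation turns this trace into that of $nF(P)-mPF'(P)$, up to lower order terms. As $F'$ is allowed to jump, $nF(x)-mxF'(x)$ can be a step function. Thus we count eigenvalues directly, without a Tauberian theorem.

The double commutator identity that we use is the Thomas--Reiche--Kuhn sum rule. Its use in spectral theory, together with symmetrization over pairs of eigenvalues, is taken from Harrell--Stubbe~\cite{HS1,HS2}. Harrell--Hermi~\cite{HH} derived from it one-sided differential inequalities for Riesz means. What we add is the use of the sum rule to bound the error in a virial identity from both sides.

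Section~\ref{sec:background} collects the background, and Section~\ref{sec:leading} computes the leading term. The trace inequality is proved in Section~\ref{sec:trace}, and the operators $X$ and $Y$ are constructed in Section~\ref{sec:pairs}. The main theorems are proved in Sections~\ref{sec:negative} and~\ref{sec:elliptic}. Applications and optimality occupy Sections~\ref{sec:applications} and~\ref{sec:optimal}.

\section{Pseudodifferential Operators on Noncommutative Tori}\label{sec:background}
This section fixes notation and states the results of~\cite{HLP} on which we rely.

\subsection{The noncommutative torus}
Let $\theta$ be a real anti-symmetric $n\times n$-matrix, $n\geq2$. The $C^*$-algebra $A_\theta$ has unitary generators $U_1,\dots,U_n$ with $U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l$. For $k\in\Z^n$ put $U^k=U_1^{k_1}\cdots U_n^{k_n}$. The faithful trace $\tau$ satisfies $\tau(1)=1$ and $\tau(U^k)=0$ for $k\neq0$. The $U^k$ form an orthonormal basis of the completion $\cH_\theta$ of $A_\theta$ for the inner product $(u|v)=\tau(uv^*)$. The algebra $\cA_\theta$ consists of the series $\sum u_kU^k$ with rapidly decreasing coefficients. It carries the derivations $\delta=(\delta_1,\dots,\delta_n)$ given by $\delta_jU^k=k_jU^k$. We put $\Delta=\delta_1^2+\cdots+\delta_n^2$ and $\Lambda=(1+\Delta)^{1/2}$.

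Fix $d\geq1$, and set $\cH=\cH_\theta^d$ and $\cD=\cA_\theta^d$. The algebra $M_d(A_\theta)$ acts on $\cH$ by left multiplication, and we set $\tau[a]=\sum\tau(a_{jj})$ for $a\in M_d(A_\theta)$. The Sobolev space $\cH^{(s)}$ has norm $\|\Lambda^su\|$, and $\bigcap_s\cH^{(s)}=\cD$. We denote by $Q_r$ the orthogonal projection onto the span of the vectors $U^kv$ with $|k|\leq r$ and $v\in\C^d$. Its rank is $\bigO((1+r)^n)$.

\subsection{Symbols and $\Psi$DOs}
For $q\in\R$, the Fr\'echet space $\stS^q$ consists of the smooth maps $\rho:\R^n\to M_d(\cA_\theta)$ such that $\|\delta^\alpha\partial_\xi^\beta\rho(\xi)\|\leq C_{\alpha\beta}(1+|\xi|)^{q-|\beta|}$ for all $\alpha,\beta$. By~\cite[Prop.~5.8]{HLP} the associated operator $P_\rho:\cD\to\cD$ is given by
\begin{equation}\label{eq:def}
 P_\rho(U^kv)=\rho(k)U^kv,\qquad k\in\Z^n,\ v\in\C^d.
\end{equation}
If $f$ is scalar-valued, then we write $f(\delta)$ for $P_f$. Note that $P_\rho f(\delta)=P_{\rho f}$.

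For $q\in\C$, a symbol is classical of order $q$ if it has an asymptotic expansion $\rho\sim\sum_{j\geq0}\rho_{q-j}$ with $\rho_{q-j}$ homogeneous of degree $q-j$. The corresponding operators form the space $\Psi^q$. Such an operator is elliptic if its principal symbol $\rho_q(\xi)$ is invertible for all $\xi\neq0$.

We shall deal with operators depending on parameters. The notation $\cO_q$ stands for a family of operators $P_\rho$ with $\rho$ in a bounded subset of $\stS^q$. Singular values are labeled $\mu_1\geq\mu_2\geq\cdots$.

\begin{proposition}[\cite{HLP}]\label{prop:calculus}
\begin{enumerate}
\item We have $P_\rho P_\sigma=P_{\rho\sharp\sigma}$, where, for each $N\geq0$, the bilinear map
\[
(\rho,\sigma)\longmapsto\rho\sharp\sigma-\sum_{|\alpha|<N}\frac1{\alpha!}\partial_\xi^\alpha\rho\,\delta^\alpha\sigma
\]
is continuous from $\stS^q\times\stS^{q'}$ to $\stS^{q+q'-N}$. Products and formal adjoints of classical \psidos\ are classical, and the principal symbol respects both operations.
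\item The map $\rho\mapsto P_\rho$ is continuous from $\stS^q$ to the bounded operators $\cH^{(s+q)}\to\cH^{(s)}$.
\item If $q<0$, then $\mu_j(P_\rho)\leq Cj^{q/n}$, with $C$ uniform on bounded subsets of $\stS^q$. If $q<-n$, then $\Tr P_\rho=\sum_k\tau[\rho(k)]$.
\item Let $P\in\Psi^q$, $q\in\R$, be elliptic and formally selfadjoint. Then $\ker P$ is a finite-dimensional subspace of $\cD$. If $\Pi_0$ is the orthogonal projection onto it, then $\Pi_0$ is a \psido\ of order $-\infty$, and $P+\Pi_0$ has an inverse in $\Psi^{-q}$. If $q>0$, then $P$ is selfadjoint on $\cH^{(q)}$ and has discrete spectrum.
\end{enumerate}
\end{proposition}
\begin{proof}
For $d=1$ see~\cite{HLP}: Propositions 7.4, 7.6, 7.10 and 8.3 for (1); Proposition 10.4 for (2); Lemma 13.6 and Proposition 13.13 for (3); Proposition 5.16, Corollary 11.8 and \S12 for (4). The uniformity in (3) follows from $\mu_j(P_\rho)\leq\|P_\rho\Lambda^{-q}\|\mu_j(\Lambda^q)$. For $d>1$, parts (1)--(3) are obtained entry by entry. The proofs of (4) carry over once we know that the pointwise inverse of a smooth $M_d(\cA_\theta)$-valued map is again such a map. This is seen by repeatedly applying the rule $D(a^{-1})=-a^{-1}(Da)a^{-1}$, where $D$ is a partial derivative or one of the $\delta_j$.
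\end{proof}

If $P$ has negative order and $Pu=Eu$ with $u\in\cH$ and $E\neq0$, then $u=E^{-l}P^lu$ for all $l$, and so $u\in\cD$. We shall also use Ky Fan's inequality (see~\cite{GK}): for any compact operator $T$ and any orthonormal vectors $u_1,\dots,u_N$,
\begin{equation}\label{eq:KyFan}
 \sum_{j\leq N}|(Tu_j|u_j)|\leq\sum_{j\leq N}\mu_j(T).
\end{equation}

\section{The Leading Term}\label{sec:leading}
The next result is used only to identify the Weyl coefficient. We include a proof by the classical method of moments, in order to have the statement in the generality we need.

\begin{proposition}[compare~\cite{BS,MXZ,Po,SXZ}]\label{prop:leading}
Let $P\in\Psi^{-m}$, $m>0$, be selfadjoint. Then $\lambda^{n/m}N^\pm(P;\lambda)\to c^\pm(P)$ as $\lambda\to0^+$.
\end{proposition}
\begin{proof}
It is enough to consider the sign $+$. Polar coordinates give
\begin{equation*}
 v(t):=\int_{\R^n}\tau\left[\one_{(t,\infty)}(\rho_{-m}(\xi))\right]d\xi=c^+(P)t^{-n/m},\qquad t>0.
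\end{equation*}
Let $\epsilon>0$ be small. Choose $\psi\in C_c^\infty(\R^n\setminus0)$ with $0\leq\psi\leq1$ and $\psi=1$ for $\epsilon\leq|\xi|\leq\epsilon^{-1}$. Put
\begin{equation*}
 h=\lambda^{1/m},\qquad \psi_h=\psi(h\delta),\qquad B_h=h^{-m}\psi_hP\psi_h,\qquad b=\psi^2\rho_{-m}.
\end{equation*}

If a symbol $\sigma$ has compact support in $\R^n\setminus0$, then $h^{-s}\sigma(h\xi)$, $0<h\leq1$, is bounded in $\stS^s$ for every $s\in\R$. Hence Proposition~\ref{prop:calculus}(1) gives $B_h=P_{b(h\cdot)}+h\cO_0$, and then $B_h^l=P_{b(h\cdot)^l}+h\cO_0$ for each $l\geq1$. The operators $B_h^l$ and $P_{b(h\cdot)^l}$ have rank $\bigO(h^{-n})$, so their traces differ by $\bigO(h^{1-n})$. The trace of the latter is the Riemann sum $\sum_k\tau[b(hk)^l]$. Therefore,
\begin{equation}\label{eq:moments}
 \lim_{h\to0^+}h^n\Tr g(B_h)=\int_{\R^n}\tau\left[g(b(\xi))\right]d\xi
\end{equation}
for all polynomials $g$ with $g(0)=0$. As $\|B_h\|$ and $h^n\operatorname{rank}B_h$ are bounded, this extends to all continuous $g$ with $g(0)=0$.

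From now on the constants do not depend on $\epsilon$ or $\psi$. For $t\geq\frac12$ and small $\epsilon$ we have
\begin{equation}\label{eq:volume}
 \Big|\int_{\R^n}\tau\left[\one_{(t,\infty)}(b(\xi))\right]d\xi-v(t)\Big|\leq C\epsilon^n,
\end{equation}
since the two integrands agree for $|\xi|\geq\epsilon$. Next, write $P-\psi_hP\psi_h=P(1-\psi_h)+(1-\psi_h)P\psi_h$, and split $1-\psi$ into its parts supported in $|\xi|\leq\epsilon$ and $|\xi|\geq\epsilon^{-1}$. Taking real parts, we find that $h^{-m}P-B_h$ is the sum of two selfadjoint operators, one of rank at most $\nu=C(1+\epsilon/h)^n$ and one of norm at most $\eta=C\epsilon^m$. By the min-max principle,
\begin{equation*}
 N^+(B_h;1+\eta)-\nu\leq N^+(P;\lambda)\leq N^+(B_h;1-\eta)+\nu .
\end{equation*}
By~\eqref{eq:moments} and~\eqref{eq:volume}, all limit points of $h^nN^+(P;\lambda)$ lie between $v(1+2\eta)-C\epsilon^n$ and $v(1-2\eta)+C\epsilon^n$. It remains to let $\epsilon\to0$.
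\end{proof}

\section{A Trace Inequality}\label{sec:trace}
This section is purely operator-theoretic. Let $P$ be a compact selfadjoint operator on $\cH$ which preserves $\cD$ and whose eigenvectors with non-zero eigenvalue lie in $\cD$. Fix an orthonormal basis $(u_j)$ of $\cH$ with $Pu_j=E_ju_j$. If $\phi$ vanishes on $(-\infty,\lambda]$ for some $\lambda>0$, and $T$ is a linear operator on $\cD$, then we have a finite sum
\begin{equation*}
 \Tr[\phi(P)T]:=\sum_{E_j>\lambda}\phi(E_j)(Tu_j|u_j).
\end{equation*}
For an operator $Z:\cD\to\cD$ with formal adjoint $Z^*:\cD\to\cD$ we set $\Gamma(Z)=[Z^*,[P,Z]]$.

\begin{proposition}\label{prop:trace}
Let $X,Y:\cD\to\cD$ have formal adjoints on $\cD$, and let $\lambda>0$. Let $F':\R\to\R$ be an everywhere defined function of bounded variation that vanishes on $(-\infty,\lambda]$. Put $F(x)=\int_\lambda^xF'(t)dt$, and let $G(x)$ be the total variation of $F'$ on $(-\infty,x]$. Then
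\begin{equation}\label{eq:trace}
 \Big|\Tr\big[F(P)[Y,X]\big]+\tfrac12\Tr\big[F'(P)\{Y,[P,X]\}\big]\Big|\leq-\tfrac14\Tr\big[G(P)\big(\Gamma(X)+\Gamma(Y^*)\big)\big].
\end{equation}
\end{proposition}
\begin{proof}
Let $J=\{j;\ E_j>\lambda\}$, which is a finite set. We consider only pairs $(j,l)$ with at least one index in $J$. For such a pair put $Z_{lj}=(Zu_j|u_l)$ if $j\in J$, and $Z_{lj}=(u_j|Z^*u_l)$ if $l\in J$. These definitions agree when both apply, and $[P,Z]_{lj}=(E_l-E_j)Z_{lj}$. Set
\begin{equation*}
 a_{jl}=Y_{jl}X_{lj}-X_{jl}Y_{lj},\qquad b^Z_{jl}=|Z_{jl}|^2+|Z_{lj}|^2 .
\end{equation*}
Then $a_{lj}=-a_{jl}$, $b^Z_{lj}=b^Z_{jl}=b^{Z^*}_{jl}$, and $|a_{jl}|\leq\frac12(b^X_{jl}+b^Y_{jl})$. For $j\in J$, Parseval's identity gives
\begin{gather}
 ([Y,X]u_j|u_j)=\sum_la_{jl},\qquad (\{Y,[P,X]\}u_j|u_j)=\sum_l(E_l-E_j)a_{jl},\label{eq:rows}\\
 (\Gamma(Z)u_j|u_j)=\sum_l(E_l-E_j)b^Z_{jl}.\label{eq:sumrule}
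\end{gather}
These series converge absolutely, since the $E_l$ are bounded. As $J$ is finite, the double series below converge absolutely too.

Let $\Sigma$ be the quantity between the bars in~\eqref{eq:trace}. By~\eqref{eq:rows} and the antisymmetry of $a_{jl}$,
\begin{align*}
 \Sigma&=\sum_{j,l}a_{jl}\Big(F(E_j)+\tfrac12F'(E_j)(E_l-E_j)\Big)\\
 &=\frac12\sum_{j,l}a_{jl}\Big(F(E_j)-F(E_l)-\tfrac12\big(F'(E_j)+F'(E_l)\big)(E_j-E_l)\Big).
\end{align*}
For $y\leq t\leq x$ we have
\begin{equation*}
 \big|F'(t)-\tfrac12(F'(x)+F'(y))\big|\leq\tfrac12|F'(x)-F'(t)|+\tfrac12|F'(t)-F'(y)|\leq\tfrac12(G(x)-G(y)).
\end{equation*}
Integrating in $t$ between $E_l$ and $E_j$, we obtain
\begin{equation*}
 |\Sigma|\leq\frac18\sum_{j,l}\big(b^X_{jl}+b^Y_{jl}\big)(E_j-E_l)\big(G(E_j)-G(E_l)\big).
\end{equation*}
On the other hand, \eqref{eq:sumrule} and the symmetry of $b^Z_{jl}$ give
\begin{equation*}
 \Tr[G(P)\Gamma(Z)]=-\frac12\sum_{j,l}b^Z_{jl}(E_j-E_l)\big(G(E_j)-G(E_l)\big).
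\end{equation*}
Taking $Z=X$ and $Z=Y^*$ yields~\eqref{eq:trace}.
\end{proof}

\section{Position and Momentum Operators}\label{sec:pairs}
We now construct the operators to which Proposition~\ref{prop:trace} will be applied. Throughout this section $P=P_\rho\in\Psi^{-m}$ is selfadjoint and $m>0$.

Let $\cE\subset\Z^n$ consist of the $n$ standard basis vectors and their opposites. For $e\in\cE$ let $V_e$ be the \emph{right} multiplication $u\mapsto uU^e$. It is unitary, preserves $\cD$, and commutes with left multiplications. Since $U^kU^e$ is a scalar multiple of $U^{k+e}$, formula~\eqref{eq:def} shows that, for every symbol $\beta$,
\begin{equation}\label{eq:shift}
 V_e^*P_\beta V_e=P_{\beta(\cdot+e)},\qquad V_eP_\beta V_e^*=P_{\beta(\cdot-e)}.
\end{equation}
We write $\partial_e=e\cdot\nabla_\xi$ and $\nabla f\cdot\delta\rho=\sum_j\partial_{\xi_j}f\,\delta_j\rho$.

\begin{lemma}\label{lem:commutators}
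Let $f$ and $g$ range over a bounded set of real-valued symbols of order $a$. Put $X=V_ef(\delta)$ and $Y=g(\delta)V_e^*$. Then:
\begin{enumerate}
\item[(i)] $[Y,X]=(fg)(\delta)-(fg)(\delta-e)$.
\item[(ii)] $\frac12\{Y,[P,X]\}=P_\sigma+\cO_{2a-m-2}$, where $\sigma=fg\,\partial_e\rho-g\,\nabla f\cdot\delta\rho$.
\item[(iii)] $\Gamma(X)=\cO_{2a-m-2}$ and $\Gamma(Y^*)=\cO_{2a-m-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from~\eqref{eq:shift}. The same formula gives $[P,X]=V_eP_\beta$ with $\beta=\rho(\cdot+e)f-f\sharp\rho$. By Taylor's formula and Proposition~\ref{prop:calculus}(1), the symbol $\beta$ is bounded in $\stS^{a-m-1}$, and $\beta-(f\partial_e\rho-\nabla f\cdot\delta\rho)$ is bounded in $\stS^{a-m-2}$. Hence
\begin{gather*}
 Y[P,X]=g(\delta)P_\beta=P_{g\beta}+\cO_{2a-m-2},\\
 [P,X]Y=V_eP_{g\beta}V_e^*=P_{(g\beta)(\cdot-e)}=P_{g\beta}+\cO_{2a-m-2}.
\end{gather*}
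Adding these formulas gives (ii). Subtracting them with $g=f$, so that $Y=X^*$, gives (iii) for $X$. Finally, $Y^*=V_eg(\delta)$ has the same form as $X$.
\end{proof}

Fix $\chi\in C^\infty(\R^n)$ with $0\leq\chi\leq1$, such that $\chi=0$ for $|\xi|\leq1$ and $\chi=1$ for $|\xi|\geq2$. For $r\geq1$ put $\chi_r(\xi)=\chi(\xi/r)$ and
\begin{equation*}
 f(\xi)=\chi_r(\xi)|\xi|^{\frac12},\quad g_e(\xi)=\chi_r(\xi)(e\cdot\xi)|\xi|^{-\frac12},\quad X_e=V_ef(\delta),\quad Y_e=g_e(\delta)V_e^*.
\end{equation*}
The weights $|\xi|^{\pm1/2}$ give $X_e$ and $Y_e$ the same order, and the cutoff removes the low frequencies.

\begin{proposition}\label{prop:pairs}
We have
\begin{gather*}
 \frac12\sum_{e\in\cE}[Y_e,X_e]=n+w_1(\delta),\qquad
 \frac14\sum_{e\in\cE}\{Y_e,[P,X_e]\}=-mP+Pw_2(\delta)+T_1,\\
 \sum_{e\in\cE}\big(\Gamma(X_e)+\Gamma(Y_e^*)\big)=T_2,
\end{gather*}
where $w_1$ and $w_2$ are scalar functions supported in $|\xi|\leq3r$. Moreover, there is a constant $C$ independent of $r$ such that, for $\nu=1,2$ and all $j\geq1$,
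\begin{equation*}
 |w_\nu|\leq C\qquad\text{and}\qquad\mu_j(T_\nu)\leq C(r^n+j)^{-\frac{m+1}n}.
\end{equation*}
\end{proposition}
\begin{proof}
The gradient of $fg_e=(e\cdot\xi)\chi_r^2$ is bounded uniformly in $r$. Moreover, $(fg_e)(\xi)-(fg_e)(\xi-e)=1$ for $|\xi|\geq3r$. Thus Lemma~\ref{lem:commutators}(i) gives the first formula and the bound on $w_1$.

Set $w_2=m(1-\chi_r^2)$, and let the other two formulas define $T_1$ and $T_2$. Let $\sigma_e$ be the symbol of Lemma~\ref{lem:commutators}(ii) for the pair $(f,g_e)$. As $g_{-e}=-g_e$, the terms containing $\delta\rho$ cancel in the sum over $e$, and we get
\begin{equation*}
 \frac12\sum_{e\in\cE}\sigma_e=\chi_r^2\,\xi\cdot\nabla\rho=-m\chi_r^2\rho+\chi_r^2\rho',\qquad \rho':=\xi\cdot\nabla\rho+m\rho .
\end{equation*}
By Euler's relation $\rho'\in\stS^{-m-1}$.

Let $t\geq0$. Since $\chi_r$ vanishes for $|\xi|\leq r$, the symbols $r^{t/2}f$ and $r^{t/2}g_e$ are bounded in $\stS^{(1+t)/2}$, and $r^t\chi_r^2$ is bounded in $\stS^t$. Applying Lemma~\ref{lem:commutators} to the pairs $(r^{t/2}f,r^{t/2}g_e)$ therefore gives $r^tT_\nu=\cO_{t-m-1}$ for $\nu=1,2$. The choice $t=0$ yields $\mu_j(T_\nu)\leq Cj^{-(m+1)/n}$, and the choice $t=m+1$ yields $\|T_\nu\|\leq Cr^{-m-1}$. Together they give the bound on $\mu_j(T_\nu)$.
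\end{proof}

\section{Weyl Laws. Operators of Negative Order}\label{sec:negative}
Let $P\in\Psi^{-m}$, $m>0$, be selfadjoint, with eigenbasis $(u_j)$ and eigenvalues $(E_j)$. We use the notation
\begin{gather*}
 p=\frac nm,\qquad N(\lambda)=N^+(P;\lambda),\qquad M(\lambda)=N(\lambda)-N(2\lambda),\\
 W(\lambda,r)=\sum_{\lambda<E_j\leq4\lambda}\|Q_{3r}u_j\|^2 .
\end{gather*}
Note that $N(\lambda)\leq C\lambda^{-p}$ by Proposition~\ref{prop:calculus}(3), and $W(\lambda,r)\leq\operatorname{rank}Q_{3r}\leq Cr^n$ for $r\geq1$. The key estimate compares the numbers of eigenvalues in two adjacent dyadic intervals.

\begin{proposition}\label{prop:dyadic}
There is a constant $C$ such that, for all $\lambda>0$ and $r\geq1$,
\begin{equation}\label{eq:dyadic}
 \big|M(\lambda)-2^pM(2\lambda)\big|\leq CW(\lambda,r)+\frac C\lambda\sum_{1\leq j\leq N(\lambda)}(r^n+j)^{-\frac{m+1}n}.
\end{equation}
\end{proposition}
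\begin{proof}
Let $\phi=\one_{(1,2]}-2^p\one_{(2,4]}$. For $x\leq1$ put $F(x)=F'(x)=0$, and for $x>1$ put
\begin{equation*}
 F(x)=-\frac{x^p}m\int_1^xt^{-p-1}\phi(t)\,dt,\qquad F'(x)=\frac{nF(x)-\phi(x)}{mx}.
\end{equation*}
Then $F'$ is piecewise smooth, $F$ is its primitive, and $nF(x)-mxF'(x)=\phi(x)$ for every $x$. As $\int_1^4t^{-p-1}\phi(t)dt=0$, both $F$ and $F'$ vanish outside $(1,4]$.

Put $F_\lambda(x)=F(x/\lambda)$ and $F_\lambda'(x)=\lambda^{-1}F'(x/\lambda)$, and let $G_\lambda$ be the variation function of $F_\lambda'$. Then $|F_\lambda|+|xF_\lambda'|\leq C$ and $|F'_\lambda|+G_\lambda\leq C\lambda^{-1}$. Apply Proposition~\ref{prop:trace} to $F_\lambda$ and each pair $(X_e,Y_e)$, add the results, and divide by $2$. By Proposition~\ref{prop:pairs} we get
\begin{multline*}
 \Big|\Tr\phi(P/\lambda)+\Tr[F_\lambda(P)w_1(\delta)]+\Tr[F'_\lambda(P)Pw_2(\delta)]+\Tr[F'_\lambda(P)T_1]\Big|\\
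 \leq\tfrac18\big|\Tr[G_\lambda(P)T_2]\big|.
\end{multline*}
The first trace equals $M(\lambda)-2^pM(2\lambda)$. The second and third are bounded by $CW(\lambda,r)$, because $|(w_\nu(\delta)u|u)|\leq C\|Q_{3r}u\|^2$. By~\eqref{eq:KyFan}, the traces involving $T_1$ and $T_2$ are bounded by $C\lambda^{-1}\sum_{j\leq N(\lambda)}\mu_j(T_\nu)$. The bound on $\mu_j(T_\nu)$ in Proposition~\ref{prop:pairs} then gives~\eqref{eq:dyadic}.
\end{proof}

\begin{lemma}\label{lem:summation}
Let $R(\lambda)$ be $\lambda^{-s}$ or $\lambda^{-s}|\log\lambda|$, with $0<s<p$. If $M(\lambda)-2^pM(2\lambda)=\bigO(R(\lambda))$ as $\lambda\to0^+$, then $N(\lambda)=c^+(P)\lambda^{-p}+\bigO(R(\lambda))$.
\end{lemma}
\begin{proof}
Put $A(\lambda)=\lambda^pM(\lambda)$. For $\lambda$ at most some $\lambda_0<1$ we have $|A(\lambda)-A(2\lambda)|\leq C\lambda^pR(\lambda)$. By Proposition~\ref{prop:leading}, $A(\lambda)$ tends to $A_0=(1-2^{-p})c^+(P)$ as $\lambda\to0^+$. Since $s<p$, telescoping gives
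\begin{equation*}
 |A(\lambda)-A_0|\leq C\sum_{l\geq1}(2^{-l}\lambda)^pR(2^{-l}\lambda)\leq C'\lambda^pR(\lambda).
\end{equation*}
That is, $M(\lambda)=A_0\lambda^{-p}+\bigO(R(\lambda))$. Now $N(\lambda)=\sum M(2^l\lambda)+\bigO(1)$, where the sum runs over the $l\geq0$ with $2^l\lambda\leq\lambda_0$. The main terms add up to $c^+(P)\lambda^{-p}+\bigO(1)$. Since $s>0$, the errors add up to $\bigO(R(\lambda))$.
\end{proof}

\begin{theorem}\label{thm:negative}
Let $P\in\Psi^{-m}$, $m>0$, be selfadjoint, and let $R_m$ be as in~\eqref{eq:intro-neg}. Then
\begin{equation*}
 N^\pm(P;\lambda)=c^\pm(P)\lambda^{-\frac nm}+\bigO\big(R_m(\lambda)\big)\qquad\text{as $\lambda\to0^+$}.
\end{equation*}
\end{theorem}
\begin{proof}
Upon replacing $P$ by $-P$, we only need to treat $N^+$. By Lemma~\ref{lem:summation} it suffices to choose $r$ so that the right-hand side of~\eqref{eq:dyadic} is $\bigO(R_m(\lambda))$.

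If $m<n-1$, take $r=1$. We get at most $C+C\lambda^{-1}N(\lambda)^{1-(m+1)/n}=\bigO(\lambda^{-(n-1)/m})$.

If $m=n-1$, take $r=1$. We get at most $C+C\lambda^{-1}\log(2+N(\lambda))=\bigO(\lambda^{-1}|\log\lambda|)$.

If $m>n-1$, the sum over all $j\geq1$ converges, and we get at most $Cr^n+C\lambda^{-1}r^{n-m-1}$. For $r=\lambda^{-1/(m+1)}$ this is $\bigO(\lambda^{-n/(m+1)})$.
\end{proof}

\section{Weyl Laws. Elliptic Operators}\label{sec:elliptic}
For an elliptic operator, eigenvectors with eigenvalue of size $\lambda$ carry little mass at frequencies much smaller than $\lambda^{-1/m}$. This allows a larger value of $r$ in~\eqref{eq:dyadic}. At the critical order the same argument works under the following weaker assumption.

\begin{definition}
A selfadjoint operator $P\in\Psi^{-m}$ satisfies the \emph{gap condition} if there is $c>0$ such that $\Sp(\rho_{-m}(\omega))\cap(-c,c)\subset\{0\}$ for all $\omega\in S^{n-1}$.
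\end{definition}

\begin{lemma}\label{lem:localization}
Let $P\in\Psi^{-m}$, $m>0$, be selfadjoint. Assume that either
\begin{enumerate}
\item[(a)] $P$ has an inverse in $\Psi^m$, or
\item[(b)] $m=n-1$ and $P$ satisfies the gap condition.
\end{enumerate}
Then there is $\epsilon>0$ such that, for $r=\epsilon\lambda^{-1/m}$, the right-hand side of~\eqref{eq:dyadic} is $\bigO(\lambda^{-(n-1)/m})$ as $\lambda\to0^+$.
\end{lemma}
\begin{proof}
For any fixed $\epsilon$, the second term in~\eqref{eq:dyadic} is at most $C\lambda^{-1}N(\lambda)r^{-m-1}=\bigO(\lambda^{-(n-1)/m})$. It remains to estimate $W(\lambda,r)$.

In case (a) put $S=P^{-1}$. In case (b) let $S\in\Psi^m$ have the principal symbol given on the unit sphere by
\begin{equation*}
 \sigma_m(\omega)=\frac1{2i\pi}\oint z^{-1}(z-\rho_{-m}(\omega))^{-1}dz,
\end{equation*}
where the contour is independent of $\omega$ and encloses the non-zero spectrum but not $0$. This symbol is smooth, commutes with $\rho_{-m}$, and satisfies $\rho_{-m}\sigma_m\rho_{-m}=\rho_{-m}$. Thus $T:=P-PSP\in\Psi^{-m-1}$ and $T':=[P,S]\in\Psi^{-1}$. In case (a) both operators vanish. If $Pu=Eu$ with $\lambda<E\leq4\lambda$, then
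\begin{equation}\label{eq:eigen}
 u=ESu+T'u+E^{-1}Tu.
\end{equation}

Let $\kappa\in C_c^\infty(\R^n)$ be supported in $|\xi|\leq4$ and equal to $1$ for $|\xi|\leq3$. In case (a) put $K=\kappa(\delta/r)$. In case (b) put $K=\kappa(\delta/r)\chi(\delta/r_0)$ with $r_0=\lambda^{-1/n}$. For $r,r_0\geq1$ we have $K=\cO_0$ and $r^{-m}K=\cO_{-m}$. As the symbol of $K$ is scalar, it follows that $[K,S]=r^m\cO_{-1}$. Applying $K$ to~\eqref{eq:eigen} gives
\begin{equation*}
 Ku=ESKu+E[K,S]u+KT'u+E^{-1}KTu .
\end{equation*}
Here $Er^m\leq4\epsilon^m$ and $\|SKu\|\leq(5r)^m\|S\Lambda^{-m}\|\|Ku\|$. Choose $\epsilon$ so small that $\|ESKu\|\leq\frac12\|Ku\|$. We then obtain
\begin{equation}\label{eq:Ku}
 \|Ku\|\leq C\|\Lambda^{-1}u\|+2\lambda^{-1}\|KTu\|.
\end{equation}

In the rest of the proof, sums run over the $j$ with $\lambda<E_j\leq4\lambda$. By~\eqref{eq:KyFan} we have
\begin{equation*}
 \sum\|\Lambda^{-1}u_j\|^2\leq\sum(\Lambda^{-1}u_j|u_j)\leq CN(\lambda)^{1-\frac1n}\leq C'\lambda^{-\frac{n-1}m}.
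\end{equation*}
In case (a) this finishes the proof, since $T=0$ and $\|Q_{3r}u\|\leq\|Ku\|$.

In case (b) the operator $T$ has order $-n$ and the symbol of $K$ vanishes for $|\xi|\leq r_0$. Using the Hilbert--Schmidt norm, we get
\begin{equation*}
 \sum\|KTu_j\|^2\leq\|K\Lambda^{-n}\|_{\mathrm{HS}}^2\|\Lambda^nT\|^2\leq Cr_0^{-n}=C\lambda .
\end{equation*}
So~\eqref{eq:Ku} gives $\sum\|Ku_j\|^2\leq C\lambda^{-1}$. Finally, $\|Q_{3r}u\|^2\leq\|Ku\|^2+\|Q_{2r_0}u\|^2$, and $Q_{2r_0}$ has rank $\bigO(\lambda^{-1})$. Hence $W(\lambda,r)=\bigO(\lambda^{-1})$, as required.
\end{proof}

\begin{theorem}\label{thm:elliptic}
Let $P\in\Psi^q$, $q\in\R\setminus0$, be selfadjoint and elliptic. Then
\begin{equation*}
 N^\pm(P;\lambda)=c^\pm(P)\lambda^{\frac nq}+\bigO\big(\lambda^{\frac{n-1}q}\big)\qquad\text{as $\lambda^{1/q}\to\infty$}.
\end{equation*}
\end{theorem}
\begin{proof}
Replacing $P$ by $P+\Pi_0$ does not affect the principal symbol, and changes the counting functions by $\bigO(1)$. By Proposition~\ref{prop:calculus}(4) we may thus assume that $P^{-1}\in\Psi^{-q}$. If $q<0$, the result follows by applying Proposition~\ref{prop:dyadic}, Lemma~\ref{lem:localization} and Lemma~\ref{lem:summation} to $\pm P$. If $q>0$, we apply this case to $P^{-1}$, noting that $N^\pm(P;\lambda)=N^\pm(P^{-1};\lambda^{-1})$ and $c^\pm(P)=c^\pm(P^{-1})$.
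\end{proof}

The same three results, used with assumption (b), give the following.

\begin{theorem}\label{thm:gap}
Let $P\in\Psi^{1-n}$ be selfadjoint and satisfy the gap condition. Then
\begin{equation*}
 N^\pm(P;\lambda)=c^\pm(P)\lambda^{-\frac n{n-1}}+\bigO(\lambda^{-1})\qquad\text{as $\lambda\to0^+$}.
\end{equation*}
\end{theorem}

\section{Applications}\label{sec:applications}

\subsection{Singular values}
The first application sharpens the bound $\mu_j(P)=\bigO(j^{-m/n})$ of~\cite[Lemma~13.6]{HLP} for classical symbols.

\begin{corollary}\label{cor:singular}
Let $P\in\Psi^q$, with $\Re q=-m<0$, have a non-zero principal symbol $\rho_q$. Put $c=\frac1n\int_{S^{n-1}}\tau[|\rho_q(\omega)|^{n/m}]d\omega$. Then
\begin{equation*}
 \mu_j(P)=\Big(\frac cj\Big)^{\frac mn}\big(1+\bigO(\varepsilon_j)\big),\qquad
 \varepsilon_j=\begin{cases}
 j^{-1/n}&\text{if $m<n-1$},\\
 j^{-1/n}\log j&\text{if $m=n-1$},\\
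 j^{-1/(m+1)}&\text{if $m>n-1$}.
 \end{cases}
\end{equation*}
If $P$ is elliptic, then we may take $\varepsilon_j=j^{-1/n}$ for every $m$.
\end{corollary}
\begin{proof}
Multiplying $P$ by the unitary operator $\Lambda^{-i\Im q}$, we may assume that $q=-m$. The non-zero singular values of $P$ are the positive eigenvalues of
\begin{equation*}
 \tilde P=\begin{pmatrix}0&P^*\\P&0\end{pmatrix}.
\end{equation*}
This operator is selfadjoint, and it is elliptic if $P$ is. We have $c^+(\tilde P)=c$, and $c>0$ because $\tau$ is faithful. Let $R(\lambda)$ be the remainder provided for $\tilde P$ by Theorem~\ref{thm:negative} or Theorem~\ref{thm:elliptic}. Write $\mu_j=\mu_j(P)$. Since $N^+(\tilde P;\mu_j)<j\leq N^+(\tilde P;\lambda)$ for all $\lambda<\mu_j$, we get $j=c\mu_j^{-n/m}+\bigO(R(\mu_j))$. This first shows that $\mu_j\sim(c/j)^{m/n}$. It follows that $R(\mu_j)=\bigO(j\varepsilon_j)$, and solving for $\mu_j$ gives the result.
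\end{proof}

\subsection{Laplace--Beltrami and Schr\"odinger operators}
Let $g$ be a Riemannian metric on $\cA_\theta$, with inverse matrix $(g^{jl})$ and positive invertible density $\nu=\sqrt{\det g}\in\cA_\theta$. Its Laplace--Beltrami operator is $\Delta_gu=\nu^{-1}\sum\delta_j(\nu^{1/2}g^{jl}\nu^{1/2}\delta_lu)$ (see~\cite{HP} and~\cite[Example~2.15]{HLP}). Put $|\xi|_g^2=\sum g^{jl}\xi_j\xi_l$.

\begin{corollary}\label{cor:LB}
As $\lambda\to\infty$, the number of eigenvalues of $\Delta_g$ less than $\lambda$ is
\begin{equation*}
 \Big(\frac1n\int_{S^{n-1}}\tau\big[|\omega|_g^{-n}\big]d\omega\Big)\lambda^{\frac n2}+\bigO\big(\lambda^{\frac{n-1}2}\big).
\end{equation*}
\end{corollary}
\begin{proof}
The conjugate operator $\nu^{1/2}\Delta_g\nu^{-1/2}$ is selfadjoint and non-negative. Its principal symbol is $|\xi|_g^2$, which is invertible for $\xi\neq0$. Thus Theorem~\ref{thm:elliptic} applies.
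\end{proof}

For smooth potentials we also get a rate in the semiclassical Weyl laws of~\cite{MSZ,Po}.

\begin{corollary}
Let $a=a^*\in\cA_\theta$ and $m>0$. As $h\to0^+$, the number of negative eigenvalues of $h^m\Delta^{m/2}+a$ is
\begin{equation*}
 \tfrac1n|S^{n-1}|\,\tau\big[a_-^{n/m}\big]h^{-n}+\bigO\big(R_m(h^m)\big).
\end{equation*}
In particular, the remainder is $\bigO(h^{1-n})$ when $m<n-1$.
\end{corollary}
\begin{proof}
Let $A=f(\delta)$, where $f$ is smooth, positive, and equal to $|\xi|^m$ for $|\xi|\geq1$. Replacing $\Delta^{m/2}$ by $A$ is a rank one perturbation. By the Birman--Schwinger principle, $h^mA+a$ has $N^-(A^{-1/2}aA^{-1/2};h^m)$ negative eigenvalues. The operator $A^{-1/2}aA^{-1/2}$ has principal symbol $a|\xi|^{-m}$, and so Theorem~\ref{thm:negative} gives the result.
\end{proof}

\section{Optimality of the Remainder Estimates}\label{sec:optimal}
In this last section $d=1$ and $\theta$ is arbitrary.

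\begin{proposition}\label{prop:optimal}
\begin{enumerate}
\item For every real $q\neq0$ there is a positive elliptic $P\in\Psi^q$ such that $N^+(P;\lambda)-c^+(P)\lambda^{n/q}$ is not $\operatorname{o}(\lambda^{(n-1)/q})$.
\item For every $m>0$ there is a non-negative $P\in\Psi^{-m}$ with $c^+(P)>0$ such that $N^+(P;\lambda)-c^+(P)\lambda^{-n/m}$ is not $\operatorname{o}(\lambda^{-n/(m+1)})$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $\xi=(\xi_1,\xi')$. Let $\ell$ be smooth, positive and homogeneous of degree $1$ on $\R^n\setminus0$, with $\ell(\xi)=\xi_1$ for $|\xi'|\leq\xi_1$. Take $P=f(\delta)$, where $f$ is smooth, positive, and equal to $\ell^q$ for $|\xi|\geq1$. For each integer $j\geq1$, the vectors $U^{(j,k')}$ with $|k'|\leq j$ are eigenvectors with eigenvalue $j^q$. Thus $N^+(P;\lambda)$ jumps by at least a constant times $j^{n-1}$ at $\lambda=j^q$, whereas the main term is continuous.

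(2) Let $a,b\geq0$ be non-zero smooth functions on $\R^n\setminus0$, homogeneous of degree $0$, with disjoint supports. Let $P_0$ and $B$ have the symbols $\chi a|\xi|^{-m}$ and $\chi b|\xi|^{-m-1}$. Then $P_0$ and $P_0+B$ have the same non-zero principal symbol. By Proposition~\ref{prop:leading},
\begin{equation*}
 N^+(P_0+B;\lambda)-N^+(P_0;\lambda)=N^+(B;\lambda)\sim c^+(B)\lambda^{-\frac n{m+1}},\qquad c^+(B)>0.
\end{equation*}
So at least one of the two operators has the required property.
\end{proof}

The next example belongs to the family of conformally deformed Laplacians of Connes--Tretkoff~\cite{CT}. It transplants the classical example of a surface containing an equatorial zone of the round sphere.

\begin{proposition}\label{prop:conformal}
Let $n=2$. There is a positive invertible $a\in\cA_\theta$ such that, for $P=a\Delta a$, the remainder $N^+(P;\lambda)-c^+(P)\lambda$ is not $\operatorname{o}(\lambda^{1/2})$.
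\end{proposition}
\begin{proof}
Let $\gamma=\sum\gamma_ke^{ikx}$ be a smooth positive $2\pi$-periodic function equal to $\cosh x$ for $|x|\leq1$. Put $a=\sum\gamma_kU_1^k$. The unitary map $U^k\mapsto e^{ik\cdot x}$ from $\cH_\theta$ onto $L^2(\T^2)$ transforms left multiplication by $U_1$ into multiplication by $e^{ix_1}$. Hence it transforms $P$ into $-\gamma(x_1)(\partial_{x_1}^2+\partial_{x_2}^2)\gamma(x_1)$.

Let $l$ be a large integer, and let $j$ be an integer with $\frac9{10}l\leq j\leq l$. Let $y(x)$ be the associated Legendre function $P_l^j(\tanh x)$, normalized in $L^2(\R)$. It decays exponentially and satisfies
\begin{equation*}
 y''=wy,\qquad w(x)=j^2-l(l+1)\cosh^{-2}x .
\end{equation*}
For $|x|\geq\frac12$ and large $l$ we have $w\geq l^2/100$. Let $\zeta$ be a smooth real function equal to $0$ for $|x|\leq\frac12$ and to $1$ for $|x|\geq\frac34$. Integration by parts gives
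\begin{equation*}
 \int|(\zeta y)'|^2+\int w\zeta^2y^2=\int(\zeta')^2y^2\leq C.
\end{equation*}
So the $L^2$-norms of $y$ and $y'$ on $|x|\geq\frac34$ are $\bigO(l^{-1})$ and $\bigO(1)$, respectively.

Let $\eta\in C_c^\infty(-1,1)$ be equal to $1$ for $|x|\leq\frac34$, and put $u=(\gamma^{-1}\eta y)(x_1)e^{ijx_2}$. Then $\|u\|$ is bounded away from $0$, and
\begin{equation*}
 (P-l(l+1))u=-\gamma\,(2\eta'y'+\eta''y)\,e^{ijx_2}
\end{equation*}
has bounded norm. The functions of the form $v(x_1)e^{ijx_2}$ form a reducing subspace for $P$. This subspace therefore contains an eigenvector whose eigenvalue is $l(l+1)+\bigO(1)$, uniformly in $j$. As $j$ varies we obtain at least $l/10$ eigenvalues in an interval of bounded length around $l(l+1)$. On that interval the main term $c^+(P)\lambda$ changes only by $\bigO(1)$.
\end{proof}

\begin{remark}
For order $1-n$, Proposition~\ref{prop:optimal} shows that Theorem~\ref{thm:gap} is optimal, and that Theorem~\ref{thm:negative} is optimal up to the factor $|\log\lambda|$. This factor comes from the harmonic sum in~\eqref{eq:dyadic}. Whether it can be removed for every selfadjoint operator of order $1-n$ is left open.
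\end{remark}

\end{document}
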